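\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}

\def\xx{\mathbf{x}} \def\yy{\mathbf{y}} \def\zz{\mathbf{z}} \def\ww{\mathbf{w}}
\def\pp{\mathbf{p}} \def\WW{\mathbf{W}} \def\aa{\mathbf{a}} \def\gg{\mathbf{g}}
\def\nn{\boldsymbol{\nu}} \def\one{\mathbf{1}}
\def\calE{\mathcal{E}} \def\calR{\mathcal{R}} \def\calC{\mathcal{C}}
\def\calU{\mathcal{U}} \def\calX{\mathcal{X}}
\def\eps{\epsilon}

\begin{document}

\title{Computing the Core of an Exchange Economy Is PPAD-Complete,\\
Even for Coalitions of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finding an allocation in the core of an exchange economy with
piecewise-linear concave utilities is PPAD-complete. The problem stays hard when
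utilities are additively separable, only coalitions of at most three traders may
block, and an inverse-polynomial error is allowed. Three is the threshold: against
coalitions of at most two traders, we give a fully polynomial-time approximation scheme.
\end{abstract}

\section{Introduction}

Economic theory has two classical answers to the question of how a group of traders
will exchange their goods. In a competitive equilibrium \cite{AD}, everyone trades
at common prices. The other answer goes back to Edgeworth \cite{Edgeworth} and uses
no prices. A coalition \emph{blocks} an allocation if its members can all do better
by trading only among themselves, and the \emph{core} is the set of allocations
that no coalition blocks.

Every equilibrium allocation lies in the core, and the core shrinks to the
equilibrium allocations as the economy is replicated \cite{DebreuScarf}. In a
finite economy the core can be much larger, and it is nonempty even in economies
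that have no equilibrium. Scarf \cite{Scarf} proved nonemptiness with a pivoting
algorithm that carries no polynomial bound on its running time.

The complexity of equilibria is by now well understood. Much less is known about the
core. Kintali, Poplawski, Rajaraman, Sundaram and Teng \cite{KPRST} proved that
finding a core point of a balanced game is PPAD-complete when the coalitions and
their outcomes are listed explicitly. Mart\'inez Mori and Toriello \cite{MT} bring
up the question of PPAD membership and completeness for balanced games in general,
and show that even recognizing a core point can be coNP-complete. To our knowledge
the question has remained open in Edgeworth's original setting:
\begin{quote}
\emph{Given the endowments and utility functions of an exchange economy, how hard is
it to find an allocation in its core? Does it help if only small groups can block?}
\end{quote}

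\subsection{Our Contribution}

We answer both questions for piecewise-linear concave (PLC) utilities. Call an
allocation \emph{$(k,\eps)$-stable} if no coalition of at most $k$ traders can raise
the utility of each of its members by a factor of more than $1+\eps$.
\begin{enumerate}
\item Finding a $(3,\eps)$-stable allocation is PPAD-complete for
  inverse-polynomial $\eps$. This holds even if utilities are additively separable
  with at most two segments per good, and each trader owns one good and values at
  most three. Under the PCP-for-PPAD conjecture, it holds for a constant $\eps$.
\item Finding an \emph{exact} core allocation of an arbitrary PLC economy is
  PPAD-complete. In particular, a rational core allocation of polynomial size always
  exists. In contrast, exact equilibria of PLC economies can be irrational, and
  computing them is FIXP-complete \cite{GMVY}.
\item A $(2,\eps)$-stable allocation of any PLC economy can be found in time
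  polynomial in the input size and $1/\eps$.
\end{enumerate}

The main difficulty in the first result is that a stable allocation comes with no
prices, while known reductions for markets encode their variables in prices. Core
convergence theorems do extract prices from an unblocked allocation
\cite{Anderson,BE}, but the coalitions they use grow with the number of goods or the
desired accuracy. We have only coalitions of three.

We therefore build a market in which coalitions of three are enough to create a
price. It contains many buyers and sellers of one good, who deal in lots of sizes
$1/N,2/N,\dots,1$. Blocking by pairs gives each lot size a bid and an ask, but it
does not relate one size to another. Blocking by one buyer and two sellers makes
the asks subadditive, up to the bid-ask spreads. So every lot is on offer at no more
than roughly one common unit price, which lies in $[1,2]$.

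We take one such market for each node of a circuit and connect the markets by a few
additional traders. Each of these traders is interested in two markets. With one
seller from each, she forms a coalition of three that gives her nearly the utility
of a price taker. A count of the money in the economy then shows three things at
once: the spreads are tiny, the additional traders hold nearly their demanded
bundles, and each price responds correctly to excess demand. This is enough to make
the prices satisfy the gates.

\subsection{Related Work}

\subsubsection{Computing Market Equilibria}

An efficient algorithm for equilibria is also one for the core. Such algorithms are
known, for example, for linear utilities \cite{Jain} and for PLC utilities with a
constant number of goods \cite{DK}. With additively separable PLC utilities,
computing an equilibrium is PPAD-complete \cite{CDDT,CT,VY}, even with a constant
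clearing error \cite{DFHMFisher}. Deligkas, Fearnley, Hollender and Melissourgos
\cite{DFHM26} proved hardness when bundles need only be approximately optimal. Their
result is unconditional for inverse-polynomial error and assumes the PCP-for-PPAD
conjecture for constant error. These lower bounds do not directly apply to the
core, which has more solutions. The implication goes the other way: an allocation in
which everyone gets a $1/(1+\eps)$ fraction of her optimal utility at some prices is
$(k,\eps)$-stable for every $k$.

We use two ideas from this line of work. The first is the \emph{price-regulating
market} of Chen, Dai, Du and Teng \cite{CDDT}: a large market that confines prices
to $[1,2]$ and lets a few small traders move them within that range. Their market
regulates prices that are already part of the solution, whereas ours also has to
produce them. The second is to use a buyer with a fixed budget as an inverter, as in
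the reductions for Fisher markets \cite{CT,VY,DFHMFisher}.

\subsubsection{The Core and Small Coalitions}

Anderson \cite{Anderson} bounded the distance from a core allocation to an
equilibrium in terms of total excess expenditure, and our count of money has the
same form. Barman and Echenique \cite{BE} showed that, in large economies, an
allocation that no small coalition blocks is approximately competitive. They used
this to test for approximate equilibria in polynomial time. The buyer-seller pairs
in our market are those of the assignment game of Shapley and Shubik \cite{SS}.

Pyne and Verma \cite{PV} recently proved that an approximate core allocation of
divisible \emph{public} goods is PPAD-hard to find under the PCP-for-PPAD conjecture.
They use nonseparable utilities and place no limit on coalition size. Our algorithm
for pairs relies on Tan's algorithm for stable half-matchings \cite{Tan}.

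\section{Preliminaries}

\subsection{Complexity of \textsc{Pure-Circuit}}

An instance of \textsc{Pure-Circuit} consists of a set of nodes and a set $\calC$ of
gates. Each gate involves three distinct nodes. We require that every node is an
output of exactly one gate and an input of exactly one gate. The goal is to give
each node a value in $\{0,1,\bot\}$ so that all gates are satisfied. There are two
types of gates.
\begin{itemize}
\item A \textsf{NAND} gate has inputs $a,b$ and output $c$. If both inputs are $1$,
  then $c$ must be $0$. If some input is $0$, then $c$ must be $1$.
\item A \textsf{PURIFY} gate has input $a$ and outputs $b,c$. At least one output
  must be in $\{0,1\}$. If $a\in\{0,1\}$, then both outputs must equal $a$.
\end{itemize}

\begin{theorem}[\cite{DFHMPure}, in the form stated in \cite{DFHM26}]\label{thm:pure}
\textsc{Pure-Circuit} is \emph{PPAD}-complete.
\end{theorem}

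\begin{hypothesis}[PCP for PPAD]\label{hyp:pcp}
There is a constant $\delta>0$ such that it is \emph{PPAD}-hard to find an assignment
that violates at most $\delta|\calC|$ gates of a \textsc{Pure-Circuit} instance.
\end{hypothesis}

By \cite[Theorem 2.2]{DFHM26}, this is equivalent to the polynomial-time version of
the conjecture of Babichenko, Papadimitriou and Rubinstein \cite{BPR}. A proof of the
conjecture has recently been announced \cite{OpenAI}. We keep it as a hypothesis,
and use it only for the statement about constant $\eps$.

\subsection{Economies with PLC Utilities}

An economy has $m$ traders and $\ell$ divisible goods. Trader $i$ has a rational
endowment $\ww_i\in\mathbb{R}_+^\ell$ and a utility function
$u_i:\mathbb{R}_+^\ell\to\mathbb{R}_+$. We write $\WW=\sum_i\ww_i$. An
\emph{allocation} is a tuple $\calX=(\xx_1,\dots,\xx_m)$ of nonnegative bundles with
$\sum_i\xx_i\le\WW$.

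\begin{definition}[PLC Utilities]
A utility function $u$ is \emph{PLC} if $u(\mathbf{0})=0$ and $u$ is given as a sum
of terms, each of which is a minimum of affine functions with nonnegative rational
coefficients. It is \emph{capped-linear} if $u(\xx)=\sum_j c_j\min\{x_j,d_j\}$, where
$c_j\ge0$ and $d_j\in(0,\infty]$.
\end{definition}

PLC utilities are concave and nondecreasing, and they include linear, Leontief and
additively separable piecewise-linear concave utilities. With one auxiliary variable
per term, a constraint $u(\xx)\ge\nu$ becomes a system of linear inequalities.

\begin{definition}[Blocking and the Core]
Let $\eps\ge0$. A nonempty set $S$ of traders \emph{$\eps$-blocks} $\calX$ if there
are nonnegative bundles $\yy_i$, $i\in S$, such that
\[
\sum_{i\in S}\yy_i\le\sum_{i\in S}\ww_i
\qquad\text{and}\qquad
u_i(\yy_i)>(1+\eps)\,u_i(\xx_i)\ \text{ for all }i\in S.
\]
The allocation is \emph{$(k,\eps)$-stable} if no set of at most $k$ traders
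$\eps$-blocks it. The \emph{core} is the set of $(m,0)$-stable allocations.
\end{definition}

\subsection{Definition of the Core Problems}

We study the following search problems.
\begin{quote}
\textsc{Core}: given a PLC economy, find an allocation in its core.

$k$-\textsc{Stability}: given a PLC economy and a positive integer $1/\eps$ in unary,
find a $(k,\eps)$-stable allocation.
\end{quote}
For fixed $k$, a solution of $k$-\textsc{Stability} can be checked by solving one
linear program per coalition. We do not claim that solutions of \textsc{Core} can be
checked efficiently. As usual for such problems, membership in PPAD means that there
is a polynomial-time reduction to \textsc{End-of-Line} \cite{Pap}.

\begin{theorem}[Main]\label{thm:main}
$3$-\textsc{Stability} is \emph{PPAD}-hard, even when $\eps=m^{-2}$, all utilities are
capped-linear, and each trader owns one good and values at most three. Under
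Hypothesis~\ref{hyp:pcp}, the same holds with $\eps$ an absolute positive constant.
\end{theorem}

\begin{theorem}\label{thm:member}
Every PLC economy has a rational core allocation of polynomial size, and
\textsc{Core} is in \emph{PPAD}.
\end{theorem}

\begin{theorem}\label{thm:pairs}
$2$-\textsc{Stability} can be solved in polynomial time.
\end{theorem}

We prove Theorem~\ref{thm:main} in Sections~\ref{sec:market}--\ref{sec:correct},
Theorem~\ref{thm:pairs} in Section~\ref{sec:pairs}, and Theorem~\ref{thm:member} in
Appendix~\ref{app:member}. A core allocation is $(k,\eps)$-stable for all $k$ and
$\eps$, so the first two theorems give the following.

\begin{corollary}
\textsc{Core} is \emph{PPAD}-complete, and so is $k$-\textsc{Stability} for every
fixed $k\ge3$.
\end{corollary}

\section{A Market in Which Triples Set a Price}\label{sec:market}

Let $N$ be a positive multiple of $20$, and put
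\[
M=48N^2+1,\qquad q_t=t/N\ \text{ for }t\in[N],\qquad D=M\sum_{t\in[N]}q_t=M(N+1)/2 .
\]
The market $\calR(s)$ has a parameter $s\ge0$, which is a multiple of $1/N$. Its
traders value two goods: \emph{money}, whose quantity we denote by $x_0$, and a good
$G$, whose quantity we denote by $x_G$.

\medskip\noindent\textbf{Construction of $\calR(s)$.}
\begin{enumerate}
\item For each $t\in[N]$ there are $M$ \emph{buyers of size $t$}. Each owns $2$ units
  of money and has utility $x_0+2\min\{x_G,q_t\}$.
\item For each $t\in[N]$ there are $M$ \emph{sellers of size $t$}. Each owns $q_t$
  units of $G$ and has utility $x_0+x_G$.
\item There are $Ns$ further sellers of size $1$.
\end{enumerate}
So $\calR(s)$ owns $2MN$ units of money and $D+s$ units of $G$, and its buyers want
$D$ units of $G$ in total.

For the rest of this section, $\calR(s)$ is part of a larger economy in which nobody
else is endowed with $G$, and $\calX$ is a $(3,\eps)$-stable allocation of that
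economy. We call
\[
U_i=(1+\eps)\,u_i(\xx_i)
\]
the \emph{reservation utility} of trader $i$. Stability says that no coalition of at
most three traders can give each member more than her reservation utility.

\begin{lemma}[Price Formation]\label{lem:price}
From $\calX$ one can compute in polynomial time a \emph{price} $p\in[1,2]$ and a
\emph{spread} $\Delta\ge0$ such that:
\begin{enumerate}
\item[(a)] for each $t\in[N]$, some seller of size $t$ has reservation utility at
  most $p\,q_t+N\Delta$; and
\item[(b)] $\displaystyle\sum_{i\in\calR(s)}U_i\ \ge\ 2MN+2D+p\,s+(M-1)\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the \emph{ask} $\alpha_t$ be the second smallest reservation utility among the
sellers of size $t$, counted with multiplicity. Let the \emph{bid} be
\[
\beta_t=2+2q_t-\min\{U_i: i\text{ is a buyer of size }t\}.
\]
No single trader blocks, so $U_i\ge u_i(\ww_i)$ for all $i$. Hence $\alpha_t\ge q_t$
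and $\beta_t\le2q_t\le2$.

Take one or two sellers whose sizes add up to $t$. We claim that their reservation
utilities add up to at least $\beta_t$. If not, the buyer who attains the minimum
above can buy all of their stock, pay each of them more than her reservation
utility, and spend a total of $\pi<\beta_t\le2$. This buyer then has utility
$2-\pi+2q_t>2+2q_t-\beta_t$, which is her own reservation utility. So the coalition
blocks, a contradiction.

By the claim, every seller of size $t$ has reservation utility at least $\beta_t$. In
particular, $\Delta_t=\alpha_t-\beta_t\ge0$. The claim also gives
$\beta_{t+1}\le\alpha_t+\alpha_1$ for $1\le t<N$; when $t=1$ we use the two cheapest
sellers of size $1$. Therefore $\alpha_{t+1}\le\alpha_t+\alpha_1+\Delta_{t+1}$, and by
induction
\begin{equation}\label{eq:subadd}
\alpha_t\le t\alpha_1+\Delta_2+\dots+\Delta_t .
\end{equation}

Define $p=\min\{2,N\alpha_1\}$ and $\Delta=\sum_t\Delta_t$. Since $\alpha_1\ge1/N$, we
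have $p\in[1,2]$. Since $\alpha_1=\beta_1+\Delta_1\le2/N+\Delta_1$, we also have
\[
p/N\le\alpha_1\le p/N+\Delta_1 .
\]
Substituting the upper bound into (\ref{eq:subadd}) gives
$\alpha_t\le p\,q_t+N\Delta$, which proves (a).

For (b), let $M_t$ be the number of sellers of size $t$. Their reservation utilities
add up to at least $\beta_t+(M_t-1)\alpha_t$. Those of the buyers of size $t$ add up
to at least $M(2+2q_t-\beta_t)$. The sum of these two bounds is
\[
M(2+2q_t)+(M-1)\Delta_t+(M_t-M)\alpha_t .
\]
Now sum over $t$. The last term vanishes for $t>1$, and for $t=1$ it equals
$Ns\,\alpha_1\ge ps$.
\end{proof}

Part (b) bounds from below what the market must receive. The next lemma bounds it
from above. Let $h(z)=\max\{z,2z\}$.

\begin{lemma}\label{lem:upper}
Suppose that in $\calX$ the traders of $\calR(s)$ hold $\mu$ units of money, and the
other traders hold $s+z$ units of $G$. Then
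$\sum_{i\in\calR(s)}u_i(\xx_i)\le\mu+2D-h(z)$.
\end{lemma}

\begin{proof}
The traders of $\calR(s)$ hold $X\le D-z$ units of $G$. Their total utility from $G$
is at most $2X$. It is also at most $X+D$, because $2\min\{x_G,q_t\}\le x_G+q_t$. So
it is at most $\min\{2D-2z,\,2D-z\}=2D-h(z)$.
\end{proof}

\section{Reduction from \textsc{Pure-Circuit} to $3$-\textsc{Stability}}\label{sec:reduction}

Given a \textsc{Pure-Circuit} instance with gate set $\calC$ and a parameter $N$, we
build an economy $\calE$.

\subsection{Setting up the Economy}

\subsubsection{The Graph}

We first turn the circuit into a directed graph $(V,E)$ with a threshold $\theta_v$
at each node. The set $V$ contains the nodes of the circuit and one auxiliary node
for each \textsf{PURIFY} gate.
\begin{enumerate}
\item For a \textsf{NAND} gate with inputs $a,b$ and output $c$, add the arcs $(a,c)$
  and $(b,c)$, and set $\theta_c=1/4$.
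\item For a \textsf{PURIFY} gate with input $a$ and outputs $b,c$, add an auxiliary
  node $a'$ and the arcs $(a,a')$, $(a',b)$ and $(a',c)$. Set $\theta_{a'}=1/4$,
  $\theta_b=1/10$ and $\theta_c=2/5$.
\end{enumerate}
We say that a gate \emph{owns} its outputs and its auxiliary node, if it has one.
Every node is owned by exactly one gate. Let $n=|V|$. Then $n\le3|\calC|$ and
$|E|\le2n$. The graph has no loops, and each node is incident to at most three arcs.

\subsubsection{The Markets $\calR_v$, where $v\in V$}

The goods of $\calE$ are money, indexed by $0$, and one good $G_v$ for each $v\in V$.
For each $v$ we include a copy $\calR_v$ of $\calR(s_v)$ with $G=G_v$, where
\[
s_v=\theta_v+\mathrm{outdeg}(v)\le9/4 .
\]
All copies use the same money. Note that $Ns_v$ is an integer, since $20$ divides $N$.

\subsubsection{The Traders $T_e$, where $e\in E$}

For each arc $e=(a,v)$ there is one trader $T_e$. She owns $2$ units of money and has
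utility
\[
u_e(\xx)=9\min\{x_a,1\}+3x_v+x_0 .
\]
If money had price $1$ and the other prices were in $[1,2]$, she would buy one unit
of $G_a$ and spend the rest of her money on $G_v$. So a high price for $G_a$ would
mean a low demand for $G_v$.

This completes the construction. All utilities are capped-linear, and each trader
owns one good and values at most three. The number $m$ of traders satisfies
$N^2\le m=O(nN^3)$.

\subsection{From Stable Allocations to Assignments}

Let $\calX$ be a $(3,\eps)$-stable allocation of $\calE$. Applying
Lemma~\ref{lem:price} to $\calR_v$ gives a price $p_v\in[1,2]$ and a spread, which we
denote from now on by $\Delta_v$. We give node $v$ the value
\begin{equation}\label{eq:decode}
1\ \text{ if }p_v\ge2-\tfrac1{20},\qquad
0\ \text{ if }p_v\le1+\tfrac1{20},\qquad
\bot\ \text{ otherwise.}
\end{equation}

\begin{theorem}\label{thm:decode}
If $\calX$ is $(3,N^{-4})$-stable, then the assignment \emph{(\ref{eq:decode})}
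violates at most $1.2\cdot10^7\,|\calC|/N$ gates.
\end{theorem}

Theorem~\ref{thm:main} follows. With $N=2\cdot10^7|\calC|$, the economy has polynomial
size and no gate is violated. Since $m^{-2}\le N^{-4}$, the first claim follows from
Theorem~\ref{thm:pure}. With $N=20\lceil10^6/\delta\rceil$, the error $N^{-4}$ is a
constant and at most $\delta|\calC|$ gates are violated. This gives the second claim.

\section{Correctness of the Reduction}\label{sec:correct}

We now prove Theorem~\ref{thm:decode}. Throughout, $\eps=N^{-4}$, and $\pp$ is the
vector consisting of $p_0=1$ and the prices $p_v$. Let $\xx_e$ be the bundle of $T_e$
in $\calX$. For an arc $e=(a,v)$, define
\[
f_e=\frac{2-p_a}{p_v}\in[0,1],
\qquad
\rho_e=\frac1N+\eps+N^2(\Delta_a+\Delta_v).
\]
The \emph{ideal bundle} $\hat\xx_e$ consists of one unit of $G_a$, $f_e$ units of
$G_v$, and nothing else. It costs $2$ at prices $\pp$ and has utility $9+3f_e$.

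\subsection{The Traders $T_e$ Act as Price Takers}

\begin{lemma}\label{lem:utility}
For every arc $e$, we have $u_e(\xx_e)\ge9+3f_e-12\rho_e$.
\end{lemma}

\begin{proof}
Let $e=(a,v)$. If $N^2(\Delta_a+\Delta_v)\ge1$, the right side is at most $0$ and
there is nothing to prove. So assume $N(\Delta_a+\Delta_v)<1/N$, and let
$t=\lfloor Nf_e\rfloor$. Use Lemma~\ref{lem:price}(a) to pick a seller of size $N-1$
in $\calR_a$ and, if $t\ge1$, a seller of size $t$ in $\calR_v$. Their reservation
utilities add up to at most
\[
p_a\Big(1-\frac1N\Big)+p_v\frac tN+N(\Delta_a+\Delta_v)\ <\ p_a+p_vf_e\ =\ 2 .
\]
So $T_e$ can buy all of their stock and pay each of them more than her reservation
utility. This gives $T_e$ utility at least
\[
9\Big(1-\frac1N\Big)+\frac{3t}N\ \ge\ 9+3f_e-\frac{12}N .
\]
The coalition has at most three members, so it does not block. Hence
$(1+\eps)u_e(\xx_e)\ge9+3f_e-12/N$. The right side lies in $[0,12]$, so dividing by
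$1+\eps$ lowers it by at most $12\eps$.
\end{proof}

The bundle $\xx_e$ need not be affordable at prices $\pp$. We measure its excess cost by
\[
\kappa_e=\pp\cdot\xx_e-2,\qquad F_e=\kappa_e+8\rho_e .
\]
The next lemma says that $\xx_e$ cannot be much cheaper than the ideal bundle, and
that it is close to the ideal bundle unless it is much more expensive.

\begin{lemma}\label{lem:close}
For every arc $e$, we have $F_e\ge0$ and $\|\xx_e-\hat\xx_e\|_1\le19F_e+8\rho_e$.
\end{lemma}

\begin{proof}
Let $e=(a,v)$, and write $x_j$ for the entries of $\xx_e$. Let $J$ be the set of all
goods other than $G_a$ and $G_v$, so that $J$ includes money. Put
\[
d=|x_a-1|+\sum_{j\in J}x_j,\qquad \lambda=3/p_v\in[3/2,3].
\]
Using $\lambda p_v=3$ and $3f_e=\lambda(2-p_a)$, we get
\[
\lambda\kappa_e-\big(u_e(\xx_e)-9-3f_e\big)
=\Big[\lambda p_a(x_a-1)+9\big(1-\min\{x_a,1\}\big)\Big]
+\Big[\lambda\sum_{j\in J}p_jx_j-x_0\Big].
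\]
Since $\lambda p_a\in[3/2,6]$, the first bracket is at least $\frac32|x_a-1|$. The
second is at least $\frac12\sum_{j\in J}x_j$. Lemma~\ref{lem:utility} now gives
$\lambda\kappa_e\ge d/2-12\rho_e$. Dividing by $\lambda$ gives
$\kappa_e\ge d/6-8\rho_e$, that is, $F_e\ge d/6\ge0$.

For the remaining coordinate, we have
\[
p_v(x_v-f_e)=\kappa_e-p_a(x_a-1)-\sum_{j\in J}p_jx_j ,
\]
so $|x_v-f_e|\le|\kappa_e|+2d$. Therefore
\[
\|\xx_e-\hat\xx_e\|_1=d+|x_v-f_e|\le3d+|\kappa_e|\le18F_e+(F_e+8\rho_e).\qedhere
\]
\end{proof}

\subsection{Relations between Prices and Excess Demand}

Let $z_v=\sum_{e\in E}x_{e,v}-s_v$ be the amount of $G_v$ that the traders $T_e$ hold
beyond the extra supply $s_v$. Define
\[
g_v(z)=h(z)-p_vz=(2-p_v)\max\{z,0\}+(p_v-1)\max\{-z,0\}.
\]
This function is nonnegative and $1$-Lipschitz. If $g_v(z)=0$, then $z>0$ implies
$p_v=2$, and $z<0$ implies $p_v=1$. Let $\Gamma=213\,n/N$.

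\begin{lemma}\label{lem:account}
We have $\ \sum_v g_v(z_v)+\sum_eF_e\le\Gamma\ $ and $\ \sum_e8\rho_e\le2\Gamma$.
\end{lemma}

\begin{proof}
Let $Y$ be the total utility in $\calX$ of the traders in all the markets $\calR_v$.
The money they hold is at most
\[
2MNn+\sum_e(2-x_{e,0})\ =\ 2MNn+\sum_vp_v(s_v+z_v)-\sum_e\kappa_e .
\]
Summing Lemma~\ref{lem:upper} over $v$ therefore gives
\[
Y\ \le\ n(2MN+2D)+\sum_vp_vs_v-\sum_vg_v(z_v)-\sum_e\kappa_e .
\]
Summing Lemma~\ref{lem:price}(b) over $v$ gives
\[
(1+\eps)Y\ \ge\ n(2MN+2D)+\sum_vp_vs_v+48N^2\sum_v\Delta_v .
\]
Subtracting one from the other, we obtain
\begin{equation}\label{eq:master}
\sum_vg_v(z_v)+\sum_e\kappa_e+48N^2\sum_v\Delta_v\ \le\ \eps Y .
\end{equation}

Each unit of money contributes at most $1$ to $Y$, and each unit of another good
contributes at most $2$. So
\[
Y\le(2MNn+4n)+2n(D+9/4)\le4MNn\le196N^3n ,
\]
and $\eps Y\le196\,n/N$. Next, there are at most $2n$ arcs, and each node is incident
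to at most three of them. Hence
\begin{equation}\label{eq:rho}
\sum_e8\rho_e\ \le\ 16n\Big(\frac1N+\eps\Big)+24N^2\sum_v\Delta_v
\ \le\ \frac{17n}N+24N^2\sum_v\Delta_v .
\end{equation}
Adding (\ref{eq:master}) and (\ref{eq:rho}) gives
\[
\sum_vg_v(z_v)+\sum_eF_e+24N^2\sum_v\Delta_v\ \le\ \Gamma .
\]
All terms on the left are nonnegative. This proves the first inequality of the lemma.
It also shows that $24N^2\sum_v\Delta_v\le\Gamma$, so the second follows from
(\ref{eq:rho}).
\end{proof}

If every $T_e$ held her ideal bundle, then $z_v$ would equal
\[
\hat z_v=\frac{\sigma_v}{p_v}-\theta_v,
\qquad\text{where}\quad
\sigma_v=\sum_{a:\,(a,v)\in E}(2-p_a).
\]
Call a node $v$ \emph{faulty} if $g_v(\hat z_v)>1/800$.

\begin{lemma}\label{lem:faulty}
At most $4\cdot10^6\,n/N$ nodes are faulty. If $v$ is not faulty, then
\[
\sigma_v\ge2\theta_v+\tfrac1{20}\ \Longrightarrow\ v\text{ has value }1,
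\qquad
\sigma_v\le\theta_v-\tfrac1{20}\ \Longrightarrow\ v\text{ has value }0 .
\]
\end{lemma}

\begin{proof}
We have $\sum_v|z_v-\hat z_v|\le\sum_e\|\xx_e-\hat\xx_e\|_1$, and each $g_v$ is
$1$-Lipschitz. By Lemmas~\ref{lem:close} and~\ref{lem:account},
\[
\sum_vg_v(\hat z_v)\le\sum_vg_v(z_v)+19\sum_eF_e+\sum_e8\rho_e
\le21\Gamma\le5000\,n/N .
\]
This bounds the number of faulty nodes.

Let $v$ be a node that is not faulty. If $\sigma_v\ge2\theta_v+1/20$, then
$\hat z_v\ge\sigma_v/2-\theta_v\ge1/40$, and so $2-p_v\le1/20$. If
$\sigma_v\le\theta_v-1/20$, then $\hat z_v\le-1/20$, and so $p_v-1\le1/40$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decode}}

Since $n\le3|\calC|$, it suffices by Lemma~\ref{lem:faulty} to show that a gate is
satisfied if it owns no faulty node. For nodes that are not faulty, the lemma says
the following.
\begin{center}
\begin{tabular}{c|c|c}
$\theta_v$ & value $0$ if & value $1$ if\\ \hline
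$1/4$ & $\sigma_v\le4/20$ & $\sigma_v\ge11/20$\\
$1/10$ & $\sigma_v\le1/20$ & $\sigma_v\ge5/20$\\
$2/5$ & $\sigma_v\le7/20$ & $\sigma_v\ge17/20$
\end{tabular}
\end{center}
Every in-neighbor of $v$ contributes a nonnegative amount to $\sigma_v$. It
contributes at most $1/20$ if its value is $1$, and at least $19/20$ if its value is $0$.

Consider a \textsf{NAND} gate with output $c$. If both inputs are $1$, then
$\sigma_c\le2/20$ and $c$ has value $0$. If some input is $0$, then
$\sigma_c\ge19/20$ and $c$ has value $1$.

Consider a \textsf{PURIFY} gate with input $a$, auxiliary node $a'$ and outputs
$b,c$. Here $\sigma_b=\sigma_c=2-p_{a'}$. If this number is at least $5/20$, then $b$
has value $1$; otherwise $c$ has value $0$. So at least one output is in $\{0,1\}$.
If $a$ has value $0$, then $a'$ has value $1$, so $\sigma_b=\sigma_c\le1/20$ and both
outputs are $0$. If $a$ has value $1$, then $a'$ has value $0$, so
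$\sigma_b=\sigma_c\ge19/20$ and both outputs are $1$. \qed

\section{An Approximation Scheme for Pairs}\label{sec:pairs}

We prove Theorem~\ref{thm:pairs} by turning the possible trades of each pair into
parallel edges of a stable matching instance.

Consider a loopless multigraph in which each vertex strictly ranks its incident
edges. A \emph{fractional matching} gives each edge $e$ a weight $\mu_e\ge0$, with
total weight at most $1$ at each vertex. An edge $e$ is \emph{dominated} at an
endpoint $i$ if the edges that $i$ ranks at least as high as $e$ have total weight
$1$. The matching is \emph{stable} if every edge is dominated at one of its endpoints.

\begin{theorem}[Tan \cite{Tan}; see \cite{AF} for this formulation]\label{thm:tan}
In a simple graph, a stable fractional matching with weights in $\{0,1/2,1\}$ exists
and can be found in polynomial time.
\end{theorem}

The same is true for multigraphs, by a gadget of Cechl\'arov\'a and Fleiner \cite{CF}.
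We verify this in Appendix~\ref{app:multi}.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $\gamma=\eps/4\le1/4$ and $\bar u_i=u_i(\WW)$. The \emph{levels} of trader $i$ are
the positive numbers of the form $\bar u_i(1+\gamma)^{-t}$, $t=0,1,2,\dots$, that are
at least $\max\{u_i(\ww_i),\gamma\bar u_i/m\}$. There are
$O(\gamma^{-1}\log(m/\gamma))$ of them.

Build a multigraph on the traders as follows. For each pair $i\ne j$, each level
$\lambda_i$ of $i$ and each level $\lambda_j$ of $j$, use linear programming to test
whether there are nonnegative bundles with
\[
\yy_i+\yy_j\le\ww_i+\ww_j,\qquad u_i(\yy_i)\ge\lambda_i,\qquad u_j(\yy_j)\ge\lambda_j .
\]
If so, add an edge $e$ between $i$ and $j$, and record the bundles as $\yy_{e,i}$ and
$\yy_{e,j}$. Each trader ranks her edges by her own level, with higher levels first
and ties broken arbitrarily. Compute a stable fractional matching $\mu$, and set
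\[
\xx_i'=\sum_{e\ni i}\mu_e\,\yy_{e,i}+\Big(1-\sum_{e\ni i}\mu_e\Big)\ww_i,
\qquad
\xx_i=(1-\gamma)\,\xx_i'+\frac{\gamma}{m}\WW .
\]
Then $\sum_i\xx_i'\le\WW$, so $(\xx_1,\dots,\xx_m)$ is an allocation. All of this takes
polynomial time.

Every level of $i$ is at least $u_i(\ww_i)$, so concavity gives
$u_i(\xx_i')\ge u_i(\ww_i)$. Concavity also gives
$u_i(\xx_i)\ge(1-\gamma)u_i(\xx_i')+\gamma\bar u_i/m$. Since
$(1+\eps)(1-\gamma)\ge1+\gamma$, we get
\begin{equation}\label{eq:pairs}
(1+\eps)\,u_i(\xx_i)\ \ge\ (1+\gamma)\big(u_i(\xx_i')+\gamma\bar u_i/m\big).
\end{equation}
In particular, no single trader $\eps$-blocks.

Suppose that $\{i,j\}$ $\eps$-blocks with bundles $\yy_i$ and $\yy_j$. Then
$0<u_i(\yy_i)\le\bar u_i$. Round $u_i(\yy_i)$ down to the nearest number $\lambda_i$ of
the form $\bar u_i(1+\gamma)^{-t}$. By (\ref{eq:pairs}),
\[
\lambda_i>u_i(\xx_i')+\gamma\bar u_i/m ,
\]
so $\lambda_i$ is a level of $i$. Define $\lambda_j$ in the same way. The multigraph has
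an edge between $i$ and $j$ with these two levels, and this edge is dominated at an
endpoint, say $i$. Then $\xx_i'$ is a convex combination of bundles that each give $i$
utility at least $\lambda_i$. Hence $u_i(\xx_i')\ge\lambda_i$, a contradiction.
\end{proof}

Raising utilities preserves stability, so one more linear program makes the allocation
Pareto optimal as well. We leave open whether an exactly $(2,0)$-stable allocation can
be found in polynomial time.

\appendix

\section{Proof of Theorem~\ref{thm:member}}\label{app:member}

We first find a utility vector that is exponentially close to satisfying the core
conditions. For this we use a fixed point of regularized demand, a standard device that
is also used in \cite{PV}. We then round the vector so that it satisfies all the
conditions exactly. The rounding technique is that of Gr\"otschel, Lov\'asz and
Schrijver \cite[Chapter 6]{GLS}. We need two published results.

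\begin{theorem}[{\cite[Proposition 2.2]{EY}}]\label{thm:ey}
Suppose that each instance specifies a rational polytope and a map $\Phi$ from it to
itself. Suppose that $\Phi$ can be evaluated exactly at rational points in polynomial
time. Suppose also that $\Phi$ is \emph{polynomially continuous}: for each rational
$\eta>0$ there is a rational $\eta'>0$, of size polynomial in the sizes of the instance
and $\eta$, such that $\|\pp-\pp'\|_\infty<\eta'$ implies
$\|\Phi(\pp)-\Phi(\pp')\|_\infty<\eta$. Then, given $\eta$ in binary, finding a rational
$\pp$ with $\|\Phi(\pp)-\pp\|_\infty\le\eta$ is in \emph{PPAD}.
\end{theorem}

\begin{theorem}[{\cite[Proposition 1.39]{LLL}}]\label{thm:lll}
Given $\nn\in\mathbb{Q}^m$ and a rational $\tau\in(0,1)$, one can find in polynomial
time an integer $q$ and a vector $\gg\in\mathbb{Z}^m$ with
$1\le q\le2^{m(m+1)/4}\tau^{-m}$ and $\|q\nn-\gg\|_\infty\le\tau$.
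\end{theorem}

For a nonempty coalition $S$, let $\calU(S)$ be the set of all $\nn\in\mathbb{R}^S$ for
which there are nonnegative bundles with $\sum_{i\in S}\yy_i\le\sum_{i\in S}\ww_i$ and
$u_i(\yy_i)\ge\nu_i$ for all $i\in S$. We write $\one$ for the all-ones vector.

\begin{lemma}\label{lem:almost}
The following problem is total and in \emph{PPAD}. Given a PLC economy and a rational
$\xi\in(0,1)$ in binary, find $\nn\in\mathbb{Q}^m$ such that
\begin{enumerate}
\item[(i)] $\nn-\xi\one\in\calU([m])$; and
\item[(ii)] $(\nn+\xi\one)_S\notin\calU(S)$ for every nonempty coalition $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $K\ge1$ of polynomial size that is at least $\|\WW\|_1$, at least
every $u_i(\WW)$, and at least the Lipschitz constant of every $u_i$ in the
$\ell_\infty$ norm. Let $\eta=\xi/(6mK^3)$ and
$B=\{\xx:\mathbf{0}\le\xx\le\WW\}$. For $\pp$ in the unit simplex of $\mathbb{R}^\ell$,
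let $\xx_i(\pp)$ be the unique maximizer over $B$ of
\[
\phi_{i,\pp}(\xx)=u_i(\xx)-\frac1\eta\max\{0,\ \pp\cdot(\xx-\ww_i)\}-\eta\|\xx\|_2^2 .
\]
Let $\zz(\pp)=\sum_i\xx_i(\pp)-\WW$, and let $\Phi(\pp)$ be the Euclidean projection of
$\pp+\zz(\pp)$ onto the simplex.

Both $\xx_i(\pp)$ and $\Phi(\pp)$ are solutions of convex quadratic programs, so they can
be computed exactly in polynomial time \cite{KTK}. By strong concavity,
\[
\phi_{i,\pp}(\xx_i(\pp))-\phi_{i,\pp}(\xx)\ge\eta\|\xx-\xx_i(\pp)\|_2^2
\qquad\text{for all }\xx\in B.
\]
Moreover, $|\phi_{i,\pp}-\phi_{i,\pp'}|\le K\|\pp-\pp'\|_\infty/\eta$ on $B$. Applying the
displayed inequality to $\pp$ and to $\pp'$ and adding, we get
\[
\|\xx_i(\pp)-\xx_i(\pp')\|_2^2\le K\|\pp-\pp'\|_\infty/\eta^2 .
\]
Projection is nonexpansive, so $\Phi$ is polynomially continuous. By
Theorem~\ref{thm:ey}, finding $\pp$ with $\|\Phi(\pp)-\pp\|_\infty\le\eta$ is in PPAD.
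Given such a $\pp$, write $\xx_i=\xx_i(\pp)$, $\zz=\zz(\pp)$ and $\pp'=\Phi(\pp)$, and
output $\nu_i=u_i(\xx_i)$.

To prove (i), note that $\phi_{i,\pp}(\xx_i)\ge\phi_{i,\pp}(\ww_i)\ge-\eta K^2$. This gives
$\pp\cdot(\xx_i-\ww_i)\le\eta(K+\eta K^2)\le2K^2\eta$, and so $\pp\cdot\zz\le2mK^2\eta$.
Since $\pp'$ is the projection of $\pp+\zz$, every unit vector $\mathbf{e}_j$ satisfies
$(\pp+\zz-\pp')\cdot(\mathbf{e}_j-\pp')\le0$. Using $\|\zz\|_1\le mK$, we get
\[
z_j\ \le\ \zz\cdot\pp'+2\eta\ \le\ \zz\cdot\pp+mK\eta+2\eta\ \le\ 5mK^2\eta .
\]
Now lower every entry of every $\xx_i$ by $5mK^2\eta$, stopping at zero. For each good,
either some entry drops by the full amount or all entries become zero, so the result is
an allocation. Each trader loses at most $5mK^3\eta\le\xi$ in utility.

To prove (ii), suppose that $\sum_{i\in S}\yy_i\le\sum_{i\in S}\ww_i$ for nonnegative
bundles $\yy_i$. Then all of them lie in $B$, and some $i\in S$ has
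$\pp\cdot\yy_i\le\pp\cdot\ww_i$. For this $i$,
\[
\nu_i\ \ge\ \phi_{i,\pp}(\xx_i)\ \ge\ \phi_{i,\pp}(\yy_i)\ \ge\ u_i(\yy_i)-\eta K^2
\ >\ u_i(\yy_i)-\xi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Each $\calU(S)$ is a coordinate projection of a polyhedron defined by a linear system
whose size is polynomial in the size of the economy. The facet complexity and the vertex
complexity of a rational polyhedron are polynomially related
\cite[Theorem 10.2]{Schrijver}, and projection does not increase vertex complexity. So we
can compute an integer $H\ge1$ of polynomial size such that every $\calU(S)$ is defined by
inequalities $\aa\cdot\nn\le b$ with $\aa$ and $b$ integral and $0<\|\aa\|_1\le H$. We never
need to list these inequalities. Each has $\aa\ge\mathbf{0}$, because $\calU(S)$ is nonempty
and closed under lowering coordinates.

Let $\tau=1/(3H)$, $Q=2^{m^2}\tau^{-m}$ and $\xi=1/(3HQ)$. Obtain $\nn$ from
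Lemma~\ref{lem:almost}, and then obtain $q\le Q$ and $\gg$ from Theorem~\ref{thm:lll}. Put
$\nn^*=\gg/q$. For each defining inequality of each $\calU(S)$, we have
\[
|\aa\cdot\gg_S-q\,\aa\cdot\nn_S|\le1/3
\qquad\text{and}\qquad
q\,\xi\,\|\aa\|_1\le1/3 .
\]

By (i), every defining inequality of $\calU([m])$ satisfies $\aa\cdot\gg\le qb+2/3$. Since
$\aa\cdot\gg$ and $qb$ are integers, $\aa\cdot\gg\le qb$. Hence $\nn^*\in\calU([m])$. By linear
programming we find a rational allocation $\calX$ of polynomial size with
$u_i(\xx_i)\ge\nu_i^*$ for all $i$.

Let $S$ be any nonempty coalition. By (ii), some defining inequality of $\calU(S)$ satisfies
$\aa\cdot\gg_S>qb-2/3$, and hence $\aa\cdot\nn^*_S\ge b$ by integrality. If $S$ blocked
$\calX$, then $\calU(S)$ would contain a vector $\nn'$ that exceeds $\nn^*_S$ in every
coordinate. As $\aa$ is nonnegative and nonzero, this would give $\aa\cdot\nn'>b$, which is
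impossible. So $\calX$ is in the core.
\end{proof}

\section{Stable Fractional Matchings in Multigraphs}\label{app:multi}

Following \cite{CF}, replace each edge $e=ij$ by a cycle on six new vertices
$c_0,\dots,c_5$, together with the edges $ic_0$ and $jc_3$. Each $c_t$ ranks its edge to
$c_{t+1}$ first and its edge to $c_{t-1}$ last, with indices taken modulo $6$. The vertices $i$
and $j$ rank their new edges in the position of $e$. The resulting graph is simple, so
Theorem~\ref{thm:tan} gives a stable fractional matching $\mu$ in it.

The edge $c_{t-1}c_t$ is first for $c_{t-1}$ and last for $c_t$. Whichever endpoint it is
dominated at, the total weight at $c_t$ must be $1$. So all six new vertices have total
weight $1$. The cycle is bipartite, with $c_0$ and $c_3$ on opposite sides, and therefore
$\mu(ic_0)=\mu(jc_3)$. Let $\mu_e$ be this common value. This defines a fractional matching of
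the multigraph.

If $ic_0$ is dominated at $i$, or $jc_3$ is dominated at $j$, then $e$ is dominated. Otherwise
these edges are dominated at $c_0$ and $c_3$, which means that
\[
\mu(c_0c_1)+\mu_e=1\qquad\text{and}\qquad\mu(c_3c_4)+\mu_e=1 .
\]
The first equation gives $\mu(c_5c_0)=0$, so $\mu(c_4c_5)=1$ and $\mu(c_3c_4)=0$. The second
then gives $\mu_e=1$, so $e$ is dominated in this case too. Hence the matching of the
multigraph is stable.

\end{document}
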